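\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath, amssymb, mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\ov}{\overline}
\newcommand{\YD}{{}^K_K\mathcal{YD}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{cit}{}

\title{Noetherian PI quantum homogeneous spaces are affine}
\author{Claude}
\date{Autonomous unpublished manuscript}
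\keywords{Quantum homogeneous spaces, braided Hopf algebras, polynomial identities, finite generation}
\subjclass[2020]{16T05, 16R20, 16P40}

\begin{document}

\begin{abstract}
Wu and Zhang asked whether a noetherian Hopf algebra which satisfies a polynomial identity (PI) is finitely generated as an algebra. This was recently confirmed by Huang, Tang, Wang and Zhang. The same question has been raised for braided Hopf algebras, where it has been answered under additional assumptions such as connectedness.

We prove that every noetherian PI Hopf algebra in the braided category of Yetter--Drinfeld modules over a Hopf algebra with bijective antipode is finitely generated. More generally, every noetherian PI quantum homogeneous space is finitely generated. The base field is arbitrary, and no finiteness condition is imposed on the ambient Hopf algebra. The proof uses the N\'eron--Severi theorem to show that a counterexample would contain too many simple comodules of bounded dimension.
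\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $k$ be a field. A $k$-algebra is called \emph{affine} if it is finitely generated, and \emph{PI} if it satisfies a polynomial identity. A noetherian algebra need not be affine, as one sees by inverting infinitely many irreducible polynomials in $k[x]$. For commutative Hopf algebras, however, Molnar \cite{MOLNAR} showed that the two conditions are equivalent. Wu and Zhang \cite[Question~5.1]{WU_ZHANG} asked how much of this survives without commutativity. Their question has two parts:
\begin{enumerate}
\item[(1)] Is every noetherian PI Hopf algebra affine?
\item[(2)] Is every noetherian Hopf algebra affine?
\end{enumerate}
Huang, Tang, Wang and Zhang answered (1) in \cite{HTWZ}. They proved that a noetherian Hopf algebra is affine if it has no free subalgebra of rank two. Question (2) is open.

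\subsection{}
Both questions make sense for a \emph{braided Hopf algebra}, by which we mean a Hopf algebra $R$ in the category $\YD$ of Yetter--Drinfeld modules over a Hopf algebra $K$ with bijective antipode. Jia and Zhang \cite{JIA_ZHANG} asked whether every noetherian braided Hopf algebra is affine, and they proved this for connected $R$. The problem of extending the results of \cite{HTWZ} to braided categories is part of \cite[Question~4.5]{HTWZ}.

One cannot simply apply \cite{HTWZ} to the bosonization $R\#K$, which in general is neither noetherian nor PI. The proof given there does not carry over either. It starts from the fact that a finite subset of a Hopf algebra lies in an affine subbialgebra. In the braided case the coproduct of a product involves the action of $K$, which need not be locally finite (see \cite[Proposition~5.2]{CDX}). The algebra generated by a finite dimensional subcoalgebra which is stable under the coaction of $K$ is therefore only known to be a one-sided coideal. This leads us to a setting in which there is only one coaction to begin with.

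\begin{dfn}\label{QHS_DFN}
A \emph{quantum homogeneous space} is a left or right coideal subalgebra $A$ of a Hopf algebra $H$ with bijective antipode, such that $H$ is faithfully flat as a left or as a right $A$-module.
\end{dfn}

The coordinate rings of affine homogeneous varieties are examples. Since $H$ is arbitrary, there are many others, even among commutative algebras. For instance, Kr\"ahmer and Tabiri \cite{KRAEHMER_TABIRI} showed that the nodal cubic is a quantum homogeneous space.

\subsection{}
Our main result answers question (1) in this generality.

\begin{cit}[Theorem~\ref{MAIN_THM}]
Every noetherian PI quantum homogeneous space is affine.
\end{cit}

It settles the PI case of the question of Jia and Zhang.

\begin{cit}[Theorem~\ref{BRAIDED_THM}]
Let $K$ be a Hopf algebra with bijective antipode. Every noetherian PI Hopf algebra in $\YD$ is affine.
\end{cit}

Here nothing is assumed about the coradical of the braided Hopf algebra or about the action of $K$. For $K=k$ we recover the PI case of \cite{HTWZ}. We do not settle question (2), for ordinary or for braided Hopf algebras, and we do not know whether the polynomial identity in our theorems can be replaced by the absence of free subalgebras.

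\subsection{}
The idea of the proof is easiest to see when $A$ is a commutative domain. Then $A$ is a ring of rational functions on a projective variety $\X$, and the main task is to show that these functions have poles along only finitely many prime divisors. Suppose that there are infinitely many. The N\'eron--Severi group has finite rank, so the polar divisors satisfy many numerical relations. Each relation produces a simple subcomodule of $A$ of bounded dimension. Since $A$ is contained in $H$, only boundedly many relations can produce isomorphic comodules. The resulting number of non-isomorphic comodules is incompatible with the growth of $A$.

The use of the N\'eron--Severi theorem, or of its cohomological counterparts, to bound the number of invariant hypersurfaces is well known for foliations and for automorphisms; see Jouanolou \cite{JOUANOLOU}, Cantat \cite{CANTAT}, and Bell, Rogalski and Sierra \cite{BRS}. In our situation no group acts on $\X$. Moreover, the centre, the nilradical and the minimal primes of $A$ need not be stable under the coaction. We deal with this by doing all the geometry in a single prime factor of $A$, and by returning to $A$ through an element which annihilates the prime.

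Three of our elementary tools are adapted from recent work. The stability of conductors (Lemma~\ref{COLON_LEMMA}) and the existence of an affine epimorphic subalgebra (Lemma~\ref{EPI_LEMMA}) are one-sided versions of arguments in \cite[Lemmas~3.1 and~1.2]{HTWZ}. The estimate by uniform dimension (Lemma~\ref{UDIM_LEMMA}) follows Zhao and Zhou \cite[Lemma~3.1]{ZHAO_ZHOU}, who also use an annihilating element to compare a Hopf algebra with a prime factor.

\subsection{}
In Section~\ref{PRELIM_SECTION} we collect the facts about PI algebras and divisors that we need, and in Section~\ref{STABLE_SECTION} we establish the basic properties of subcomodules of $A$. The variety $\X$ is constructed in Section~\ref{MODEL_SECTION}. In Section~\ref{DENOMINATOR_SECTION} we attach a divisor to each finite dimensional subcomodule, and we show how relations between these divisors give rise to new subcomodules. The counting argument is carried out in Section~\ref{POLES_SECTION}. We deduce the main theorem in Section~\ref{GENERATION_SECTION} and give its applications in Section~\ref{APPLICATIONS_SECTION}.

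\section{Preliminaries}\label{PRELIM_SECTION}

\subsection{}
Algebras, subspaces, dimensions and unadorned tensor products are taken over $k$. Noetherian means left and right noetherian. The product $YY'$ of two subspaces of an algebra is the span of the products of their elements. We write $\Delta$, $\varepsilon$ and $S$ for the structure maps of a Hopf algebra, with $\Delta(h)=\sum h_1\otimes h_2$, and we put $Y^+=Y\cap\ker\varepsilon$. A ring homomorphism $B\to A$ is an epimorphism if and only if the multiplication $A\otimes_BA\to A$ is bijective.

\subsection{}\label{PI_FACTS}
We use the following standard results; see \cite[Chapter~13]{MCCONNELL_ROBSON} for the first three and \cite[Chapter~10]{KRAUSE_LENAGAN} for the last.
\begin{enumerate}
\item[i)] (Posner, Rowen.) Let $R$ be a prime PI algebra. Every nonzero ideal of $R$ contains a nonzero central element. Inverting the nonzero central elements gives a simple algebra $Q_R$ of finite dimension over its centre $F_R$, and $F_R$ is the fraction field of the centre of $R$.
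\item[ii)] (Shirshov.) Suppose that an algebra over a commutative ring is generated by finitely many elements and satisfies a monic multilinear identity. There is a number $N$, depending only on the degree of the identity and the number of generators, such that the algebra is a finitely generated module as soon as all monomials of length at most $N$ in the generators are integral.
\item[iii)] (Razmyslov.) Let $R$ be a prime PI algebra. Its \emph{trace ring} is the subring of $Q_R$ generated by $R$ and the coefficients of the characteristic polynomials of the elements of $R$, acting on the $F_R$-vector space $Q_R$ by left multiplication. Some nonzero ideal of the trace ring is contained in $R$.
\item[iv)] (Berele.) An affine PI algebra has finite Gelfand--Kirillov dimension.
\end{enumerate}

\begin{lemma}\label{TRACE_LEMMA}
Let $R$ be an affine prime PI algebra. There is a normal affine subalgebra $Z\subseteq F_R$ with fraction field $F_R$ such that $ZR$ is a finitely generated $Z$-module and $zZR\subseteq R$ for some nonzero central element $z\in R$.

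Suppose moreover that $R$ is a graded subalgebra of $Q[\tau]$ generated in degree one, where $Q$ is a central simple algebra over a field $F$, and that $Q_R=Q\otimes_FF(\tau)$. Then we can take $Z$ to be a graded subalgebra of $F[\tau]$ and $z$ to be homogeneous.
\end{lemma}

\begin{proof}
Fix finitely many generators of $R$, of degree one in the graded case. Let $Z'$ be the algebra generated by the coefficients of the characteristic polynomials of the monomials in Section~\ref{PI_FACTS}~ii). Then $Z'$ is affine and $Z'R$ is a finitely generated $Z'$-module. The centre of $Z'R$ is finite over $Z'$ and has fraction field $F_R$. Hence $F_R$ is finite over the fraction field of $Z'$, and the integral closure $Z$ of $Z'$ in $F_R$ is finite over $Z'$.

Clearing the denominators of a set of module generators of $Z$ over $Z'$ and applying Section~\ref{PI_FACTS}~iii), we see that the ideal $\{x\in R \mid xZR\subseteq R\}$ is nonzero. It therefore contains a nonzero central element $z$.

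In the graded case $Z'$ is a graded subalgebra of the normal domain $F[\tau]$, and so is its integral closure $Z$. The above ideal and the centre of $R$ are graded, so we can replace $z$ by one of its homogeneous components.
\end{proof}

\subsection{}
Let $\X$ be a normal integral projective $k$-scheme of positive dimension, with function field $F$. By a divisor we mean a Weil divisor. Divisors are ordered coefficientwise. For a divisor $G$ we have the finite dimensional space
\[
H^0(G)=\{u\in F^\times \mid \Div u+G\geq0\}\cup\{0\}.
\]
If $\Sigma$ is a finite set of prime divisors, we write $\mathbb{Z}^\Sigma$ for the group of divisors supported on $\Sigma$.

\begin{lemma}\label{NS_LEMMA}
There are an integer $\rho$ and a divisor $\Theta$ on $\X$ with the following property. For every finite set $\Sigma$ of prime divisors there is a subgroup $\Lambda\subseteq\mathbb{Z}^\Sigma$ such that $\mathbb{Z}^\Sigma/\Lambda$ has rank at most $\rho$ and $H^0(N+\Theta)\neq0$ for all $N\in\Lambda$.
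\end{lemma}

\begin{proof}
By \cite[Theorem~4.1]{DE_JONG} there is a generically finite surjection $\pi\colon\X'\to\X$ with $\X'$ regular, integral and projective. On a projective scheme over an algebraically closed field, the line bundles modulo numerical equivalence form a finitely generated group, and the numerically trivial line bundles form a bounded family \cite[Expos\'e~XIII, \S\S4--5]{SGA6}. We apply this to $\X'_{\bar k}$, and we let $\rho$ be the rank of this group. By boundedness, a sufficiently ample divisor $\Theta'$ on $\X'$ has the property that $\mathcal{O}(N'+\Theta')$ is globally generated whenever $N'$ is a divisor on $\X'$ which becomes numerically trivial over $\bar k$. Put $\Theta=\pi_*\Theta'$.

For each $\Gamma\in\Sigma$ choose a prime divisor $\Gamma'$ of $\X'$ which maps onto $\Gamma$. Then $\pi_*$ identifies $\bigoplus\mathbb{Z}\Gamma'$ with a subgroup of finite index in $\mathbb{Z}^\Sigma$. Let $\Lambda$ be the image of the subgroup of numerically trivial divisors. Its corank is at most $\rho$. If $N=\pi_*N'\in\Lambda$, choose a rational function $u'\neq 0$ on $\X'$ with $\Div u'+N'+\Theta'\geq0$. The norm $u\in F^\times$ of $u'$ satisfies $\Div u=\pi_*\Div u'$ by \cite[Proposition~1.4]{FULTON}, so $u\in H^0(N+\Theta)$.
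\end{proof}

\section{Stable subspaces}\label{STABLE_SECTION}

\subsection{}\label{CONVENTIONS}
Until the end of Section~\ref{GENERATION_SECTION} we fix a noetherian PI quantum homogeneous space $A\subseteq H$. Since the antipode is bijective, we may replace $H$ by $H^{\op}$, $H^{\cop}$ or $H^{\op,\cop}$. We can thus assume that $\Delta(A)\subseteq A\otimes H$ and that $H$ is faithfully flat as a right $A$-module.

We call a subspace $Y\subseteq A$ \emph{stable} if $\Delta(Y)\subseteq Y\otimes H$, that is, if it is a subcomodule. Sums, intersections and products of stable subspaces are stable. The smallest stable subspace $\langle r\rangle$ containing a given element $r\in A$ is finite dimensional. For subspaces $Y,Y'\subseteq A$ we put
\[
(Y':Y)=\{r\in A \mid rY\subseteq Y'\}.
\]

\begin{lemma}\label{COLON_LEMMA}
If $Y$ and $Y'$ are stable, then so is $(Y':Y)$. In other words, $rY\subseteq Y'$ implies $\langle r\rangle Y\subseteq Y'$.
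\end{lemma}

\begin{proof}
For $r\in(Y':Y)$ and $y\in Y$ we have
\[
\sum r_1y\otimes r_2=\sum\Delta(ry_1)\bigl(1\otimes S(y_2)\bigr)\in Y'\otimes H.
\]
Write $\Delta(r)=\sum_i p_i\otimes h_i$ with $p_i\in A$ and with linearly independent $h_i$. Then $p_iy\in Y'$ for all $i$ and all $y\in Y$.
\end{proof}

\begin{lemma}\label{UNIT_LEMMA}
If $Y$ is a nonzero stable subspace, then $AY=A$. In particular, $Y$ has zero right annihilator, and a product of nonzero stable subspaces is nonzero.
\end{lemma}

\begin{proof}
Since $y=\sum\varepsilon(y_1)y_2$, the counit does not vanish on $Y$. If $y\in Y$ has $\varepsilon(y)=1$, then $1=\sum S^{-1}(y_2)y_1\in HY$. Thus $H\otimes_A(A/AY)=H/HY=0$, and the claim follows from faithful flatness.
\end{proof}

\begin{lemma}\label{UDIM_LEMMA}
Let $g$ be the uniform dimension of $A$ as a right module. If $W$ is a nonzero finite dimensional stable subspace and $Y\subseteq A$ is any subspace, then $\dim Y\leq g\dim WY$.
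\end{lemma}

\begin{proof}
By Lemma~\ref{UNIT_LEMMA} we can choose a minimal set $w_1,\dots,w_q\in W$ with zero common right annihilator. The right ideals
\[
\mathfrak{r}_i=\{x\in A \mid w_jx=0\text{ for all }j\neq i\}
\]
are nonzero by minimality. Their sum is direct, because left multiplication by $w_i$ is injective on $\mathfrak{r}_i$ and zero on the others. Hence $q\leq g$. The map $y\mapsto(w_1y,\dots,w_qy)$ embeds $Y$ in the direct sum of $q$ copies of $WY$.
\end{proof}

\begin{lemma}\label{EPI_LEMMA}
Let $B\subseteq A$ be a stable subalgebra with $B^+A=A^+$. Then the inclusion $B\to A$ is a ring epimorphism.
\end{lemma}

\begin{proof}
By faithful flatness it suffices to show that the multiplication $H\otimes_BA\to H$ is bijective. This amounts to the identity $1\otimes a=a\otimes1$ in $H\otimes_BA$ for $a\in A$. Define $\theta\colon A\to H\otimes_BA$ by $\theta(a)=\sum S^{-1}(a_2)\otimes a_1$. For $b\in B$ we have
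\[
\theta(ba)=\sum S^{-1}(a_2)S^{-1}(b_2)b_1\otimes a_1=\varepsilon(b)\theta(a).
\]
Thus $\theta$ vanishes on $B^+A=A^+$, and $\theta(a)=\varepsilon(a)1\otimes1$. It follows that
\[
1\otimes a=\sum a_3S^{-1}(a_2)\otimes a_1=\sum a_2\theta(a_1)=a\otimes1.\qedhere
\]
\end{proof}

\section{The projective model}\label{MODEL_SECTION}

\subsection{}\label{PRIME_FACTOR}
Let $\mathfrak{p}$ be maximal among the right annihilators of nonzero two-sided ideals of $A$. It is a prime ideal. Fix $t\neq0$ in an ideal whose right annihilator is $\mathfrak{p}$. By maximality, the right annihilator of $AtA$ is $\mathfrak{p}$. We denote images in $\ov A=A/\mathfrak{p}$ by a bar. Let $Q$ be the ring of central fractions of $\ov A$, and let $F$ be the centre of $Q$. By Lemma~\ref{UNIT_LEMMA}, every nonzero stable subspace has nonzero image in $\ov A$.

Since $t\mathfrak{p}=0$, the formula $t\cdot\ov a=ta$ defines a map of right $A$-modules $\ov A\to A$. We have
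\begin{equation}\label{NONZERO_EQ}
t\cdot z\neq0\quad\text{for all nonzero }z\in\ov A\cap F.
\end{equation}
Indeed, suppose that $z=\ov a$ is central and that $ta=0$. Then $txa=tax=0$ for all $x\in A$, so $a$ annihilates $AtA$ and lies in $\mathfrak{p}$.

\subsection{}\label{B_SECTION}
Choose a finite dimensional stable subspace $X_0\subseteq A$ which contains $1$, $t$, a set of generators of the right ideal $A^+$, and elements whose images $e_1,\dots,e_m$ form a basis of $Q$ over $F$. Let $B$ be the subalgebra generated by $X_0$. It is stable, and $B^+A=A^+$. Since $\ov BF=Q$, the algebra $\ov B$ is prime with centre $\ov B\cap F$.

\begin{lemma}\label{BIRATIONAL_LEMMA}
The ring of central fractions of $\ov B$ is $Q$, and $F$ is a finitely generated field extension of $k$.
\end{lemma}

\begin{proof}
Let $Q_0\subseteq Q$ be the ring of central fractions of $\ov B$. The composite $B\to A\to\ov A\to Q$ is an epimorphism by Lemma~\ref{EPI_LEMMA}, hence so is $Q_0\to Q$. It follows that $Q\otimes_{Q_0}(Q/Q_0)=0$. As $Q_0$ is simple artinian, $Q$ is faithfully flat over it, so $Q=Q_0$. The second claim follows from Lemma~\ref{TRACE_LEMMA}.
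\end{proof}

\subsection{}\label{POL_SECTION}
From here until the end of Section~\ref{DENOMINATOR_SECTION} we assume that $F$ is transcendental over $k$. Let $\X$ be a normal projective model of $F$. For a divisor $G$ on $\X$ we put
\[
M(G)=\bigoplus_{i=1}^mH^0(G)e_i\subseteq Q.
\]
If $U\subseteq Q$ is a nonzero finite dimensional $k$-subspace, we write $\pol U$ for the smallest divisor $G$ with $U\subseteq M(G)$. Its coefficient at a prime divisor $\Gamma$ is the maximum of $-v_\Gamma(x_i)$, taken over the nonzero coordinates $x_i$ of the elements $\sum x_ie_i$ of $U$. These coefficients may be negative. The divisor $\pol U$ increases with $U$, and $\pol(uU)=\pol U-\Div u$ for $u\in F^\times$. For a nonzero finite dimensional stable subspace $Y$ we put $\pol Y=\pol\ov Y$.

The elements of $U$ whose coordinates have valuation at least $-j$ at $\Gamma$ form a subspace, and these subspaces form a chain as $j$ varies. Consequently:
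\begin{enumerate}
\item[$(\ast)$] as $U'$ runs through the nonzero subspaces of $U$, the coefficient of $\pol U'$ at $\Gamma$ takes at most $\dim U$ values.
\end{enumerate}

\begin{prop}\label{MODEL_PROP}
There are a power $X=X_0^e$ with $e\geq1$, a normal projective model $\X$ of $F$, and effective divisors $E$ and $C$ on $\X$ with the following properties. Here $B_n=X^n$, and $Y,Y'$ are arbitrary nonzero finite dimensional stable subspaces.
\begin{enumerate}
\item[i)] $\pol(YY')\leq\pol Y+\pol Y'+C$.
\item[ii)] $\pol(YXY')\geq\pol Y+\pol Y'-C$.
\item[iii)] $nE-C\leq\pol B_n\leq nE+C$ for all $n\geq0$.
\item[iv)] For every divisor $G$ there are a nonzero $z\in\ov B\cap F$ and an integer $c\geq0$ such that $zM(nE+G)\subseteq\ov{B_{n+c}}$ for all $n\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
The Rees ring $R=\bigoplus_{n\geq 0}\ov{X_0^n}\tau^n\subseteq Q[\tau]$ is affine, prime and PI. By Lemma~\ref{BIRATIONAL_LEMMA} its ring of central fractions is $Q\otimes_FF(\tau)$. Let $Z=\bigoplus Z_n$ and $z_0\tau^j$ be the graded algebra and the homogeneous element provided by Lemma~\ref{TRACE_LEMMA}. The element $\tau\in R$ is integral over $Z$, so $\tau\in Z$. The algebra $Z_0$ is a finite field extension of $k$, and $\X=\Proj Z$ is a normal projective model of $F$.

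Choose $e$ such that $\bigoplus_nZ_{en}$ is generated by $Z_e$ over $Z_0$. This ring is normal of dimension at least two, so it is the section ring of $\mathcal{O}(1)$. If $E$ denotes the divisor of the section $\tau^e$, then $E$ is effective and very ample, and $Z_{en}=H^0(nE)\tau^{en}$ for $n\geq0$.

We first prove iv). From $z_0\tau^jZR\subseteq R$ we get
\[
z_0H^0(nE)\ov{X_0}\subseteq\ov{X_0^{en+j+1}}\subseteq\ov{B_{n+j+1}}.
\]
We may assume that $G\geq0$. Choose $l\geq0$ and $0\neq f\in H^0(lE-G)$. Then $fH^0(nE+G)\subseteq H^0((n+l)E)$. Since $\ov{X_0}$ contains $1$ and the $e_i$, we can take $z=z_0f$ and $c=l+j+1$.

The graded $Z$-module $ZR$ is finitely generated, so some nonzero homogeneous element of $Z$ multiplies it into $\bigoplus_iZe_i$. We may take this element of the form $w\tau^{el'}$ with $w\in F$. Then $w\ov{B_n}\subseteq M((n+l')E)$, which gives the upper bound in iii) for large $C$. Since $|nE|$ has no base points, iv) with $G=0$ gives $\pol B_{n+c}\geq nE-\Div z$. This yields the lower bound, after enlarging $C$ to cover the finitely many remaining values of $n$.

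Statement i) holds as soon as $C$ bounds the poles of the structure constants of the basis $(e_i)$. For ii), recall that $Q\otimes_FQ^{\op}\cong\End_F(Q)$. Hence the $F$-linear map
\[
Q\otimes_FQ\to Q^m,\qquad x\otimes y\mapsto(xe_1y,\dots,xe_my)
\]
is bijective. Every product of a coordinate of $x$ and a coordinate of $y$ is therefore a linear combination, with fixed coefficients in $F$, of the coordinates of the elements $xe_iy$. Since $e_i\in\ov X$, statement ii) holds as soon as $C$ bounds the poles of these coefficients.
\end{proof}

We fix these data. Note that $X$ contains $1$ and $t$, and that $B=\bigcup B_n$. The next result transports estimates from $\ov A$ to $A$.

\begin{cor}\label{CONTROL_COR}
\leavevmode
\begin{enumerate}
\item[i)] For every divisor $G$ there are a nonzero finite dimensional stable subspace $W$ and an integer $c\geq0$ such that $WY\subseteq B_{n+c}$ for all $n\geq0$ and all stable $Y$ with $\ov Y\subseteq M(nE+G)$.
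\item[ii)] For every finite dimensional stable $Y$ there are a nonzero finite dimensional stable subspace $J\subseteq B$ and an integer $l\geq0$ such that $JB_nY\subseteq B_{n+l}$ for all $n\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
For i), take $z$ and $c$ as in Proposition~\ref{MODEL_PROP}~iv). Then
\[
(t\cdot z)Y\subseteq tB_{n+c}\subseteq B_{n+c+1}.
\]
By Lemma~\ref{COLON_LEMMA} the same inclusion holds with $W=\langle t\cdot z\rangle$ in place of $t\cdot z$, and $W\neq0$ by \eqref{NONZERO_EQ}.

For ii), Lemma~\ref{BIRATIONAL_LEMMA} gives a nonzero $z\in\ov B\cap F$ and $l\geq1$ with $z\ov Y\subseteq\ov{B_{l-1}}$. Since $z$ is central, $(t\cdot z)B_nY\subseteq B_{n+l}$. We take $J=\langle t\cdot z\rangle$ and argue as before.
\end{proof}

\section{Denominator divisors}\label{DENOMINATOR_SECTION}

\subsection{}
In this section $Y$, $Y'$ and $V$ denote finite dimensional stable subspaces which contain $1$. Put
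\[
I_n(Y)=(B_n:XY).
\]
This is a stable subspace of $B_n$. It increases with $n$, and it is nonzero for large $n$ by Corollary~\ref{CONTROL_COR}~ii). If $I_n(Y)\neq0$, then Proposition~\ref{MODEL_PROP}~ii) and~iii) give
\begin{equation}\label{LOWER_EQ}
nE-\pol I_n(Y)\geq\pol Y-2C.
\end{equation}

\begin{dfn}
The \emph{denominator divisor} $D(Y)$ is the coefficientwise infimum of the divisors $nE-\pol I_n(Y)$, taken over all $n$ with $I_n(Y)\neq0$.
\end{dfn}

By \eqref{LOWER_EQ} this infimum lies between two divisors. It is therefore a divisor, and it is already the infimum of finitely many members of the family.

\begin{lemma}\label{D_LEMMA}
\leavevmode
\begin{enumerate}
\item[i)] We have $D(Y)\geq\pol Y-2C$. If $Y\subseteq Y'$, then $D(Y)\leq D(Y')$.
\item[ii)] We have $\pol I_n(Y)\leq nE-D(Y)$ whenever $I_n(Y)\neq0$, and
\[
\pol I_n(Y)\geq nE-D(Y)-E-2C
\]
for all sufficiently large $n$.
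\item[iii)] For every $V$ there are an effective divisor $G_V$ and an integer $l_V\geq0$ such that, for all $Y$,
\[
D(YV)\leq D(Y)+G_V,
\]
and such that $I_n(Y)\neq0$ implies $I_{n+l_V}(YV)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) follows from \eqref{LOWER_EQ} and from the inclusion $I_n(Y')\subseteq I_n(Y)$. The first inequality in ii) holds by definition.

If $I_p(Y)\neq0$ and $n>p$, then $B_{n-p-1}XI_p(Y)\subseteq I_n(Y)$. Proposition~\ref{MODEL_PROP}~ii) and~iii) therefore give
\[
nE-\pol I_n(Y)\leq\bigl(pE-\pol I_p(Y)\bigr)+E+2C.
\]
Applying this to finitely many $p$ which suffice to compute $D(Y)$, we obtain the second inequality in ii).

For iii), choose $J$ and $l$ for $V$ as in Corollary~\ref{CONTROL_COR}~ii), and put $l_V=l+1$. Then
\[
JXI_n(Y)\,XYV\subseteq JB_{n+1}V\subseteq B_{n+l_V},
\]
so that $JXI_n(Y)\subseteq I_{n+l_V}(YV)$. If $I_n(Y)\neq0$, then the left hand side is nonzero, and
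\[
(n+l_V)E-\pol I_{n+l_V}(YV)\leq\bigl(nE-\pol I_n(Y)\bigr)+l_VE-\pol J+C.
\]
Any effective divisor $G_V\geq l_VE-\pol J+C$ will do.
\end{proof}

We now turn relations between denominator divisors into subcomodules. Let $\rho$ and $\Theta$ be as in Lemma~\ref{NS_LEMMA}.

\begin{prop}\label{SMALL_PROP}
There is a divisor $C'$ with the following property. If the divisor $N=D(Y)-D(Y')$ satisfies $H^0(N+\Theta)\neq0$, then there is a simple subcomodule $L\subseteq A$ with $\pol L\leq N+C'$.
\end{prop}

\begin{proof}
Choose $u\in F^\times$ with $-\Div u\leq N+\Theta$. Choose $n$ so large that both inequalities of Lemma~\ref{D_LEMMA}~ii) hold, and put $I=I_n(Y)$. By Proposition~\ref{MODEL_PROP}~i) and Lemma~\ref{D_LEMMA} we have
\begin{align*}
\pol\bigl(u\,\ov{XIXY'}\bigr)&\leq N+\Theta+2\pol X+\pol I+\pol Y'+3C\\
&\leq nE+\Theta+2\pol X+5C.
\end{align*}
Apply Proposition~\ref{MODEL_PROP}~iv) to $G=\Theta+2\pol X+5C$. We obtain $z$ and $c$, independent of $Y$, $Y'$ and $n$, such that
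\begin{equation}\label{ZU_EQ}
zu\,\ov{XIXY'}\subseteq\ov{B_{n+c}}.
\end{equation}
In particular $zu\ov I\subseteq\ov A$. Since $zu$ is central and $\ov A\,\ov I=\ov A$ by Lemma~\ref{UNIT_LEMMA}, it follows that $zu\in\ov A$. Thus $r=t\cdot(zu)$ is defined, and it is nonzero by \eqref{NONZERO_EQ}.

From \eqref{ZU_EQ} we get $rXIXY'\subseteq B_{n+c+1}$. Let $L$ be a simple subcomodule of $\langle r\rangle$. By Lemma~\ref{COLON_LEMMA} we have $LXIXY'\subseteq B_{n+c+1}$, that is, $LXI\subseteq I_{n+c+1}(Y')$. Hence
\[
\pol L+\pol I-C\leq(n+c+1)E-D(Y').
\]
Together with the lower bound for $\pol I$, this proves the claim with $C'=(c+2)E+3C$.
\end{proof}

\section{Finiteness of the set of poles}\label{POLES_SECTION}

\begin{prop}\label{POLES_PROP}
The algebra $\ov A$ is contained in an affine subalgebra of $Q$.
\end{prop}

\begin{proof}
If $F$ is algebraic over $k$, then $Q$ is finite dimensional by Lemma~\ref{BIRATIONAL_LEMMA}, and there is nothing to prove. We may therefore use the notation of Sections~\ref{MODEL_SECTION} and~\ref{DENOMINATOR_SECTION}. Let $\Pi$ be the set of prime divisors along which some coordinate of some element of $\ov A$ has a pole. If $\Pi$ is finite, choose a nonempty affine open subset $\mathscr{U}\subseteq\X$ disjoint from its members. Then $\ov A$ lies in the algebra generated by $\mathcal{O}(\mathscr{U})$ and the $e_i$, which is affine.

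Assume that $\Pi$ is infinite. By Section~\ref{PI_FACTS}~iv) there is an integer $d$ with $\dim B_n=O(n^d)$. Fix an integer $s>\rho+d$. In what follows $T$ is a positive integer which tends to infinity. Implied constants may depend on all the choices made so far and in Step~1, but not on $T$.

\textbf{Step 1: A family of stable subspaces.} We choose prime divisors $\Gamma_j$ and stable subspaces $V_j$ for $j=1,\dots,s$ in turn. Let $\Gamma_j\in\Pi$ be different from the previous ones and from the components of $C$, $D(k1)$ and $G_{V_1},\dots,G_{V_{j-1}}$. Let $V_j'$ be a finite dimensional stable subspace containing $1$ such that $\pol V_j'$ has positive coefficient at $\Gamma_j$, and put $V_j=XV_j'$.

Let $\Sigma$ be the set of components of $G_{V_1},\dots,G_{V_s}$, and let $\lambda\geq1$ be an integer which bounds their coefficients. Choose $\Lambda\subseteq\mathbb{Z}^\Sigma$ as in Lemma~\ref{NS_LEMMA}. For $a\in\mathbb{Z}_{\geq0}^s$ put
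\[
Y_a=V_1^{a_1}+\dots+V_s^{a_s},\qquad D_a=D(Y_a),
\]
so that $Y_0=k1$. If $a'$ is obtained from $a$ by increasing $a_i$ by one, then $Y_a\subseteq Y_{a'}\subseteq Y_aV_i$. By Lemma~\ref{D_LEMMA} we have
\begin{equation}\label{STEP_EQ}
D_a\leq D_{a'}\leq D_a+G_{V_i}.
\end{equation}
In particular $D_a-D_0\in\mathbb{Z}^\Sigma$, and its coefficients lie between $0$ and $\lambda\sum a_i$. Since $1\in I_1(k1)$, the same lemma shows that
\begin{equation}\label{LINEAR_EQ}
I_n(Y_a)\neq0\quad\text{for }n=1+\textstyle\sum_ia_il_{V_i}.
\end{equation}

\textbf{Step 2: Many congruent denominator divisors.} Let $f_j(a)$ be the coefficient of $D_a$ at $\Gamma_j$. By \eqref{STEP_EQ} and the choice of $\Gamma_j$, the function $f_j$ vanishes at $0$ and does not depend on $a_1,\dots,a_{j-1}$. It is nondecreasing, and it grows by at most $\lambda$ when one coordinate is increased by one. By Proposition~\ref{MODEL_PROP}~ii) and induction, $\pol(V_j^p)$ has coefficient at least $p$ at $\Gamma_j$ for $p\geq1$. Hence $f_j(a)\geq a_j$ by Lemma~\ref{D_LEMMA}~i).

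We choose the coordinates $a_s,a_{s-1},\dots,a_1$ in this order. Suppose that $a_{j+1},\dots,a_s$ have been chosen, and let $\sigma$ be their sum. As $a_j$ runs from $0$ to $\lambda(\sigma+T)$, the function $f_j$ rises from at most $\lambda\sigma$ to at least $\lambda(\sigma+T)$, in steps of at most $\lambda$. There are thus $T$ choices of $a_j$ in this range which give different values of $f_j$.

Altogether we obtain $T^s$ vectors $a$ with coordinates $O(T)$. Their divisors $D_a$ are pairwise different: if $j$ is the largest index at which two of the vectors differ, then $f_j$ distinguishes them. The divisors $D_a-D_0$ have coefficients $O(T)$, so they represent $O(T^\rho)$ classes in $\mathbb{Z}^\Sigma/\Lambda$. We can therefore find a subset $\mathcal{A}$ of these vectors such that the $D_a$ with $a\in\mathcal{A}$ are pairwise congruent modulo $\Lambda$, and
\begin{equation}\label{MANY_EQ}
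T^{s-\rho}=O(|\mathcal{A}|).
\end{equation}

\textbf{Step 3: Simple comodules of bounded dimension.} Fix $b\in\mathcal{A}$, and put $N_a=D_b-D_a$ for $a\in\mathcal{A}$. These are distinct elements of $\Lambda$. Proposition~\ref{SMALL_PROP} applies to $N_a$ and to $-N_a$. It gives simple subcomodules $L_a,L_a'\subseteq A$ with
\[
\pol L_a\leq N_a+C',\qquad\pol L_a'\leq-N_a+C'.
\]
The image of $L_a'L_a$ in $\ov A$ is then a nonzero subspace of the fixed finite dimensional space $M(2C'+C)$. This has two consequences.

First, Corollary~\ref{CONTROL_COR}~i) gives $W$ and $c$, independent of $a$ and $T$, with $WL_a'L_a\subseteq B_c$. Applying Lemma~\ref{UDIM_LEMMA} to the nonzero stable subspace $WL_a'$, we find that
\[
\dim L_a\leq\mu,\quad\text{where }\mu=g\dim B_c.
\]

Second, by $(\ast)$ the coefficients of $\pol(L_a'L_a)$ at the members of $\Sigma$ are $O(1)$. From
\[
N_a+C'\geq\pol L_a\geq\pol(L_a'L_a)-\pol L_a'-C\geq N_a+\pol(L_a'L_a)-C'-C
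\]
we conclude that the coefficients of $\pol L_a-N_a$ at the members of $\Sigma$ are $O(1)$. As $N_a$ is supported on $\Sigma$, the restriction of $\pol L_a$ to $\Sigma$ determines $a$ up to $O(1)$ possibilities.

\textbf{Step 4: Each comodule occurs a bounded number of times.} The identity $y=\sum\varepsilon(y_1)y_2$ shows that a stable subspace is contained in the span of its matrix coefficients. This span depends only on the isomorphism class of the comodule. Hence all the $L_a$ in one isomorphism class lie in a single subspace of $A$ of dimension at most $\mu^2$. By $(\ast)$, the restrictions of their divisors $\pol L_a$ to $\Sigma$ take at most $\mu^{2|\Sigma|}$ values. By Step~3, each isomorphism class therefore occurs for $O(1)$ values of $a$. A sum of pairwise non-isomorphic simple subcomodules is direct, so the stable subspace $L=\sum_{a\in\mathcal{A}}L_a$ satisfies
\begin{equation}\label{LARGE_EQ}
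|\mathcal{A}|=O(\dim L).
\end{equation}

\textbf{Step 5: The growth estimate.} By \eqref{LINEAR_EQ} there is an $n=O(T)$ such that $I=I_n(Y_b)$ is nonzero. We have $\pol I\leq nE-D_b$. Since $D_a\geq D_0$, we also have $\pol L\leq D_b-D_0+C'$. Thus
\[
\pol(IL)\leq nE-D_0+C'+C.
\]
Corollary~\ref{CONTROL_COR}~i) gives $W'$ and $c'$, independent of $T$, with $W'IL\subseteq B_{n+c'}$. By Lemma~\ref{UDIM_LEMMA},
\[
\dim L\leq g\dim B_{n+c'}=O(T^d).
\]
Combining this with \eqref{MANY_EQ} and \eqref{LARGE_EQ}, we get $T^{s-\rho}=O(T^d)$. This contradicts the choice of $s$.
\end{proof}

\section{Finite generation}\label{GENERATION_SECTION}

\subsection{}\label{GENERIC_MATRIX}
A subalgebra of an affine algebra need not be affine, so one more step is required. We remove the finitely many poles by enlarging $B$. To make sure that this creates no new ones, we work with a commutative ring of matrix entries rather than with the centre. This is the usual passage to a variety of representations, as in the work of Artin and Procesi.

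We embed $Q$ in $M_m(F)$ by the left regular representation. Let $\xi=(\xi_{ij})$ be an $m\times m$ matrix of indeterminates, and let
\[
\varphi\colon Q\to M_m\bigl(F(\xi)\bigr),\qquad\varphi(x)=\xi x\xi^{-1}.
\]
For a subalgebra $R\subseteq Q$ we write $k\{R\}\subseteq F(\xi)$ for the algebra generated by the entries of the matrices in $\varphi(R)$. It is affine if $R$ is.

\begin{lemma}\label{VALUATION_LEMMA}
There is an affine stable subalgebra $B'$ with $B\subseteq B'\subseteq A$ such that every valuation ring of $F(\xi)$ which contains $k\{\ov{B'}\}$ also contains $k\{\ov A\}$.
\end{lemma}

\begin{proof}
Let $O$ be the normalization of the affine domain $k\{\ov B\}$. Every element of $Q$ has the form $z^{-1}x$ with $x\in\ov B$ and $z\in\ov B\cap F$, and $\varphi(z)$ is the scalar matrix $z$. Hence $k\{Q\}$ lies in the fraction field of $O$. By Proposition~\ref{POLES_PROP}, $k\{\ov A\}$ lies in an affine subalgebra of this field. Thus there are only finitely many height one primes $\mathfrak{q}$ of $O$ with $k\{\ov A\}\not\subseteq O_{\mathfrak{q}}$. Call them $\mathfrak{q}_1,\dots,\mathfrak{q}_r$. Choose a finite dimensional stable subspace $Y$ such that $\varphi(\ov Y)\not\subseteq M_m(O_{\mathfrak{q}_i})$ for all $i$.

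Let $z\in\ov B\cap F$ be nonzero with $z\ov Y\subseteq\ov B$. By \eqref{NONZERO_EQ} and Lemma~\ref{COLON_LEMMA}, $J=\langle t\cdot z\rangle$ is a nonzero stable subspace of $B$ with $JY\subseteq B$. By Lemma~\ref{UNIT_LEMMA} we can write $1=\sum_{j=1}^qa_jw_j$ with $a_j\in A$ and $w_j\in J$. Let $B'$ be the algebra generated by $B$ and the $\langle a_j\rangle$.

Let $\Omega$ be the $qm\times m$ matrix obtained by stacking the matrices $\varphi(\ov{w_j})$, and let $\mathfrak{a}\subseteq O$ be the ideal generated by its $m\times m$ minors. For $y\in Y$ the matrix $\Omega\varphi(\ov y)$ has entries in $O$, so $\mathfrak{a}\varphi(\ov y)\subseteq M_m(O)$ by Cramer's rule. Hence $\mathfrak{a}\subseteq\mathfrak{q}_i$ for all $i$. On the other hand, $\Omega$ has a left inverse over $k\{\ov{B'}\}$. By the Cauchy--Binet formula its minors generate the unit ideal of this ring.

Now let $\mathcal{V}$ be a valuation ring of $F(\xi)$ containing $k\{\ov{B'}\}$. It contains $O$, and its centre $\mathfrak{q}\subseteq O$ does not contain $\mathfrak{a}$. So $\mathfrak{q}$ contains none of the $\mathfrak{q}_i$. The normal noetherian domain $O_{\mathfrak{q}}$ is the intersection, in its fraction field, of its localizations at height one primes. It follows that $k\{\ov A\}\subseteq O_{\mathfrak{q}}\subseteq\mathcal{V}$.
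\end{proof}

\begin{thm}\label{MAIN_THM}
Every noetherian PI quantum homogeneous space is affine.
\end{thm}

\begin{proof}
Let $B'$ be as in Lemma~\ref{VALUATION_LEMMA}. Apply Lemma~\ref{TRACE_LEMMA} to the affine prime PI algebra $\ov{B'}$. We obtain a normal affine algebra $Z$ with fraction field $F$ and a nonzero element $z_1\in\ov{B'}\cap F$, such that $Z\ov{B'}$ is a finitely generated $Z$-module and $z_1Z\ov{B'}\subseteq\ov{B'}$.

We claim that the reduced trace $\Trd\colon Q\to F$ maps $\ov A$ into $Z$. Let $v$ be the valuation of a height one prime of $Z$, with valuation ring $Z_v$. Then $Z_v\ov{B'}$ is a full $Z_v$-lattice in $Q$ which is stable under left multiplication by $\ov{B'}$. Hence there is an $h\in\GL_m(F)$ with $h\ov{B'}h^{-1}\subseteq M_m(Z_v)$. The entries of $\eta=\xi h^{-1}$ are algebraically independent generators of $F(\xi)$ over $F$. Let $\mathcal{V}$ be the ring of the Gauss extension of $v$ with respect to these generators. Then $\eta\in\GL_m(\mathcal{V})$ and $\mathcal{V}\cap F=Z_v$. Since $\varphi(x)=\eta(hxh^{-1})\eta^{-1}$, we have
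\[
\varphi(x)\in M_m(\mathcal{V})\iff hxh^{-1}\in M_m(Z_v)\qquad(x\in Q).
\]
These conditions hold for $x\in\ov{B'}$, and so by Lemma~\ref{VALUATION_LEMMA} they hold for all $x\in\ov A$. Thus every $x\in\ov A$ is integral over $Z_v$, and $\Trd(x)\in Z_v$. Since $Z$ is the intersection in $F$ of the rings $Z_v$, the claim follows.

The reduced trace form is nondegenerate. Let $(e_i^*)$ be the basis dual to $(e_i)$. As $e_i\in\ov A$, the claim shows that $\ov A\subseteq\sum_iZe_i^*$. Choose a nonzero $z_2\in\ov B\cap F$ with $z_2e_i^*\in\ov B$ for all $i$. Then $z=z_1z_2$ satisfies $z\ov A\subseteq\ov{B'}$, and therefore $(t\cdot z)A\subseteq B'$.

By \eqref{NONZERO_EQ} and Lemma~\ref{COLON_LEMMA}, $(B':A)$ is a nonzero stable subspace. By Lemma~\ref{UNIT_LEMMA} there are finitely many $x_j\in A$ and $y_j\in(B':A)$ with $\sum x_jy_j=1$. Hence $A=\sum x_jB'$, and $A$ is affine.
\end{proof}

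\section{Applications}\label{APPLICATIONS_SECTION}

\begin{thm}\label{BRAIDED_THM}
Let $K$ be a Hopf algebra with bijective antipode. Every noetherian PI Hopf algebra in $\YD$ is affine.
\end{thm}

\begin{proof}
Let $R$ be such a Hopf algebra. Chao, Dai and Xu \cite[Theorem~1.1(1)]{CDX} have shown that, if $K$ has bijective antipode, then so does every noetherian Hopf algebra in $\YD$. The bosonization $H=R\#K$ of \cite{RADFORD} is an ordinary Hopf algebra. Its antipode is bijective because those of $R$ and $K$ are; see \cite[\S3.8]{HECKENBERGER_SCHNEIDER}. The subalgebra $R\#1$ is a left coideal of $H$, and $H=R\otimes K$ is a nonzero free left $R$-module. Thus $R$ is a quantum homogeneous space, and Theorem~\ref{MAIN_THM} applies.
\end{proof}

We also obtain a finiteness theorem for the homogeneous spaces of a given Hopf algebra.

\begin{cor}
Let $H$ be a noetherian PI Hopf algebra. Every one-sided coideal subalgebra $A\subseteq H$ over which $H$ is left and right faithfully flat is affine.
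\end{cor}

\begin{proof}
Every noetherian Hopf algebra has bijective antipode \cite[Theorem~6.1]{SCIANDRA}. The algebra $A$ inherits the polynomial identity of $H$, and it is noetherian by faithful flatness. Now apply Theorem~\ref{MAIN_THM}.
\end{proof}

\subsection{}
We end with two remarks on the hypotheses. The embedding of $A$ in $H$ cannot be replaced by the mere simplicity of $A$ as a comodule algebra. An infinite Galois extension of $k$ is a Galois object for the Hopf algebra of locally constant functions on its Galois group. It is a field, but it is not affine.

The polynomial identity enters in two places. It gives the polynomial growth of $B$, and it provides the variety $\X$ together with Lemma~\ref{NS_LEMMA}. The first of these is available for every algebra of finite Gelfand--Kirillov dimension, but we know of no substitute for the second. We therefore leave open whether every noetherian quantum homogeneous space of finite Gelfand--Kirillov dimension is affine.

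\end{document}
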